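\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{algpseudocode}
\newcommand{\key}{\operatorname{key}}
\newcommand{\cP}{\mathcal{P}}

\title{Finding the Saddlepoint with Optimal Work and Optimal Adaptivity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parallel algorithms}
\keywords{saddlepoint, adaptivity, parallel algorithms, expanders}

\begin{document}
\maketitle

\begin{abstract}
An entry of an $n\times n$ matrix is a \emph{strict saddlepoint} if it is larger than the rest of its row and smaller than the rest of its column. Dallant, Haagensen, Jacob, Kozma, and Wild (2024) showed how to find it in $O(n)$ time with a randomized algorithm that also parallelizes. Dallant (2026) obtained $O(n)$ time with a deterministic algorithm that is sequential.

We give a deterministic algorithm with $O(n)$ work that queries the matrix in only $O(\log n)$ rounds and runs in $O(\log^{1+\varepsilon}n)$ parallel time, for any fixed $\varepsilon>0$. We prove that linear work forces $\Omega(\log n)$ rounds, so the number of rounds is optimal and the parallel time is nearly so. More generally, with $O(\lambda n)$ work the optimal number of rounds is $\Theta(\log n/\log\lambda)$. For randomized linear-time algorithms we show that the optimal number of rounds is $\Theta(\log^* n)$.
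\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A$ be an $n\times n$ matrix over a totally ordered set. A \emph{saddlepoint} of $A$ is an entry that is largest in its row and smallest in its column. It is \emph{strict} if it ties with no other entry of that row or column. In the zero-sum game with payoff matrix $A$, saddlepoints are the equilibria in pure strategies. A matrix has at most one strict saddlepoint.

Locating a general saddlepoint takes $\Omega(n^2)$ queries to $A$, with or without randomization~\cite{LTT,rand}. The strict case is much easier. Llewellyn, Tovey, and Trick~\cite{LTT} solved it in $O(n^{1.59})$ time in 1988. Three years later, Bienstock et al.~\cite{Bienstock} and Byrne and Vaserstein~\cite{BV} reached $O(n\log n)$. Dallant, Haagensen, Jacob, Kozma, and Wild lowered this to $O(n\log^* n)$~\cite{logstar}, and then to $O(n)$ with high probability by random sampling~\cite{rand}. Recently, Dallant~\cite{det} gave a deterministic $O(n)$-time algorithm. As the row and column of the answer must be read, this settles the sequential complexity.

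The two linear-time results are, however, incomparable. The randomized algorithm can be run in polylogarithmic parallel time with $O(n)$ work. Its authors contrast this with the deterministic algorithms of~\cite{Bienstock,BV,logstar}, which make long chains of queries, each chosen in view of earlier answers. The algorithm of~\cite{det} has the same feature: its staircase test alone is a chain of $\Omega(n)$ dependent queries. To our knowledge, no deterministic algorithm with linear work and polylogarithmic parallel time was known, and neither was the amount of adaptivity that linear work requires.

We say that an algorithm uses $r$ \emph{rounds} if it queries $A$ in $r$ batches, where the positions in a batch depend only on the answers to earlier batches (and on random choices, if any). Parallel time, or \emph{depth}, refers to the CREW PRAM, and \emph{work} is the total number of operations. Our main result strengthens both linear-time theorems.

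\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. There is a deterministic algorithm that finds the strict saddlepoint of an $n\times n$ matrix, or reports that there is none, with $O(n)$ work, $O(\log n)$ rounds, and $O(\log^{1+\varepsilon}n)$ depth. More generally, for $2\le\lambda\le n$, it can be run with $O(\lambda n)$ work and $O(\log n/\log\lambda)$ rounds, within the same depth.
\end{theorem}

The algorithm only compares entries, and on one processor it takes $O(n)$ time in the worst case. We describe it in \S\S\,\ref{sec:overall}, \ref{sec:pivot}, making no attempt to keep the constants small. Its number of rounds is optimal for every $\lambda$.

\begin{theorem}\label{thm:detlb}
Let $n\ge4$ and $\lambda\ge1$ be integers. A deterministic algorithm that decides with at most $\lambda n$ queries whether an $n\times n$ matrix has a strict saddlepoint needs more than $\log(n/2)/\log(2\lambda)$ rounds, even if all entries are distinct.
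\end{theorem}

Each step of a PRAM is at most one round. Hence deterministic linear work requires depth $\Omega(\log n)$ even with concurrent writes, and the depth in Theorem~\ref{thm:main} is optimal up to the factor $\log^\varepsilon n$. Randomization does not improve the sequential time, but it does reduce the number of rounds.

\begin{theorem}\label{thm:rand}
There is a Las Vegas algorithm for the strict saddlepoint that takes $O(n)$ time and, with probability $1-e^{-\Omega(n^{1/10})}$, uses $O(\log^*n)$ rounds. Every randomized algorithm with $O(n)$ queries and error probability at most $1/3$ needs $\log^*n-O(1)$ rounds.
\end{theorem}

The randomized algorithm is given in \S\,\ref{sec:rand}, and both lower bounds in \S\,\ref{sec:lb}.

\section{The overall algorithm}\label{sec:overall}

Logarithms are binary. Queries, comparisons, and arithmetic on $O(\log n)$-bit words have unit cost. As in~\cite{rand}, we replace $A_{ij}$ by the triple $(A_{ij},i,j)$, ordered lexicographically. This keeps a strict saddlepoint strict, and the value of an entry now determines its position. Our final candidate is always tested in the original matrix.

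We follow the scheme of~\cite{rand}, which discards rows and columns by means of \emph{pivots}. We need a version of this notion in which the discarded fraction is a parameter.

\begin{definition}
A \emph{vertical $\alpha$-pivot} of a matrix $B$ with $m$ rows is an entry $v$, together with a set of at least $\alpha m$ \emph{marked} rows, such that every marked row has an entry $\ge v$ and every column has an entry $\le v$. A \emph{horizontal $\alpha$-pivot} is defined by exchanging rows with columns and reversing the order.
\end{definition}

Here $B$ may have equal entries, and in particular repeated rows or columns. In \S\,\ref{sec:pivot} we prove the following.

\begin{theorem}\label{thm:pivot}
For every integer $h\ge1$ there is an integer $c\ge1$ with the following property. Let $4\le K\le N$ be powers of four, and let $x=\log N/\log K$. A vertical (or horizontal) $(1-\frac1{2K})$-pivot of an $N\times N$ matrix can be found deterministically with $O(NK^c)$ work, $O(x)$ rounds, and $O(x^{1/h}\log N)$ depth.
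\end{theorem}

A larger $K$ costs more work per row, but it discards more rows and needs fewer rounds. We therefore start with a small $K$ and square it whenever the matrix has shrunk enough to pay for this, see Figure~\ref{fig:main}. By $A[R,C]$ we denote the matrix given by the index lists $R$ and $C$.

\begin{figure}[tbh]
\textsc{FindSaddlepoint}$(A,K)$:
\begin{algorithmic}[1]
\State $N\gets$ the least power of four that is at least $n$
\State $R,C\gets$ the lists of all rows and of all columns, padded to length $N$ by repetition
\While{$N>1$}
  \For{$c+1$ steps, stopping early if $N=1$}
    \State $K'\gets\min\{K,N\}$
    \State Find a vertical and a horizontal $(1-\frac{1}{2K'})$-pivot $v$ and $v'$ of $A[R,C]$
    \State $R\gets$ the unmarked rows and the row of $v$
    \State $C\gets$ the unmarked columns and the column of $v'$
    \State $N\gets N/K'$, and pad $R$ and $C$ to length $N$ by repetition
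  \EndFor
  \State $K\gets K^2$
\EndWhile
\State Test whether the one remaining entry is a strict saddlepoint of the input
\end{algorithmic}
\caption{Shrinking the matrix to a single candidate.\label{fig:main}}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A$ has a strict saddlepoint $\sigma$, whose row is in $R$ and whose column is in $C$. That column has an entry $\le v$, so $\sigma\le v$. If a copy of the row of $\sigma$ is marked, then also $\sigma\ge v$, so $\sigma$ is the entry $v$. In either case the row of $\sigma$ stays in $R$, and by symmetry its column stays in $C$. The new lists have length at most $\lfloor N/(2K')\rfloor+1\le N/K'$. Thus the algorithm is well defined and correct.

Take $h=\lceil1/\varepsilon\rceil$. Start with $K=\kappa_0$, the largest power of four with $\kappa_0^c\le\lambda$, or with $\kappa_0=4$ if $\lambda<4^c$. Then $\kappa_0^c=O(\lambda)$ and $\log\kappa_0=\Omega(\log\lambda)$. Pass $j=0,1,\dots$ of the while loop uses $K=\kappa_j:=\kappa_0^{2^j}$. It begins with
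\[
N\le\frac{4n}{(\kappa_0\cdots\kappa_{j-1})^{c+1}}=4n\Bigl(\frac{\kappa_0}{\kappa_j}\Bigr)^{c+1}.
\]
Its work is therefore $O(N\kappa_j^c)=O(n\kappa_0^{c+1}/\kappa_j)$, and these bounds sum to $O(n\kappa_0^c)=O(\lambda n)$.

Let $x_j=\log(4n)/\log\kappa_j=x_0/2^j$. Pass $j\ge1$ is reached only if $\kappa_{j-1}<4n$, so $x_j\ge1/2$ in every pass. Hence pass $j$ takes $O(x_j)$ rounds and $O(x_j^{1/h}\log n)$ depth, including the compaction of the lists by prefix sums. Both series are geometric, and they sum to $O(\log n/\log\lambda)$ and $O(\log^{1+1/h}n)$. The final test takes one round, $O(n)$ work, and $O(\log n)$ depth.
\end{proof}

\section{Finding a pivot}\label{sec:pivot}

By symmetry we treat only vertical pivots, and drop the adjective. It helps to allow a pivot to have \emph{exceptions}: a list of columns that need not have an entry $\le v$. Three simple facts will be used throughout.
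\begin{itemize}
\item The largest of the column minima is a $1$-pivot. It can be found by \emph{brute force} in one round, with work linear and depth logarithmic in the number of entries.
\item We may repeat columns, and we may repeat all rows equally often. An $\alpha$-pivot of the enlarged matrix gives one of the original, by marking each row that has a marked copy.
\item Let $v$ be an $\alpha$-pivot with exceptions $U$. Let $v'$ be an $\alpha$-pivot, with exceptions $U'$, of the submatrix formed by the columns $U$. Then the larger of $v$ and $v'$, with its own marks, is an $\alpha$-pivot with exceptions $U'$.
\end{itemize}

The idea of the procedure is as follows. We hold an upper bound on the minimum of each column, and query the columns with the largest bounds in unused rows. A small answer lowers a bound, and a large answer lets us mark a row. To finish in few rounds, a column that keeps giving large answers must be given geometrically more rows. We do this by duplicating \emph{tokens}. Letting the tokens multiply by a large factor $K$ saves parallel time, but risks spending many rows on columns that then drop out. We avoid this by letting columns share rows along the edges of an expander, so that a surviving token lets us mark rows at $\Omega(K)$ vertices on average. This pays for its copies.

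\subsection{Tools}

We use deterministic parallel selection~\cite{Han} and (segmented) prefix computations~\cite{Blelloch}. On $m$ items, each takes $O(m)$ work and $O(\log m)$ depth. Calls that we run in parallel always have equal sizes, and we pad them to follow one fixed schedule. Thus processors are easy to allocate, and the queries of a round are made in the same step.

We also need explicit expanders, with the vertex expansion bound of Tanner~\cite{Tanner}. Let $\Gamma(S)$ denote the set of neighbours of a vertex set $S$.

\begin{lemma}\label{lem:exp}
Let $W$ be a power of four and $K\ge2$ a power of two. With $O(WK^9)$ work and $O(\log(WK))$ depth we can build a $K^9$-regular undirected multigraph $G(W,K)$ on $W$ vertices in which every nonempty vertex set $S$ satisfies
\[
|\Gamma(S)|\ge\tfrac12\min\{K|S|,W\}\qquad\text{and}\qquad W-|\Gamma(S)|\le\frac{W^2}{K|S|}.
\]
\end{lemma}
\begin{proof}
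For every $q$, the Margulis--Gabber--Galil graph on $\mathbb Z_q^2$ is $8$-regular, its neighbours are given by fixed affine maps, and all its eigenvalues but the first have absolute value at most $5\sqrt2$~\cite{GG}, \cite[Thm.\,8.2]{HLW}. Take $q=\sqrt W$, and let the edges of $G(W,K)$ be the walks of length $3\log K$ in this graph. The degree is $K^9$. If $P$ is the normalized adjacency matrix, then its nontrivial eigenvalues have square at most $(50/64)^{3\log K}\le1/K$. The vector $P\mathbf 1_S$ has sum $|S|$ and support $\Gamma(S)$, so by Cauchy--Schwarz,
\[
|S|^2\le|\Gamma(S)|\cdot\|P\mathbf 1_S\|_2^2\le|\Gamma(S)|\Bigl(\frac{|S|^2}{W}+\frac{|S|}{K}\Bigr).
\]
Thus $|\Gamma(S)|\ge W|S|/(|S|+W/K)$, which implies both claims.
\end{proof}

The next lemma will be applied only to very small matrices. Viewing a column as a sorted stream of prefix minima, fed by unused rows, is the idea of Dallant~\cite{det}, whose Theorem on wide matrices gives essentially the same statement via selection from sorted lists~\cite{KKZZ}. We give a direct proof with a stripped-down soft heap~\cite{Chazelle}.

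\begin{lemma}\label{lem:seq}
A $\frac1{12}$-pivot of a $12b\times b$ matrix can be found in $O(b)$ sequential time.
\end{lemma}
\begin{proof}
Repeat columns until there are $4^H$ of them, with $b\le4^H<4b$, and make them the leaves of a complete $4$-ary tree. Each node has a key, initially $+\infty$, and a linked list of rows.

To \emph{refill} a leaf, query its column in an unused row, let the list consist of that row, and lower the key to the answer if the answer is smaller. To refill an inner node, whose list is empty at that time, do the following twice: take the child with the largest key, copy its key, move its list onto the node's list, and refill the child. We initialize the tree by refilling every node once, from the bottom up.

By induction on the height $d$ of a node, its key never increases, and after a refill:
\begin{itemize}
\item its key is at least the keys of its children, so every column below it has an entry that is at most its key;
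\item its list has $2^d$ rows, each with an entry that is at least its key.
\end{itemize}
A refill at height $d$ uses $2^d$ new rows and $O(2^d)$ time. The initialization thus uses $\sum_d4^{H-d}2^d\le2\cdot4^H$ rows.

Now repeat $2^H$ times: set $v$ to the key of the root, mark and remove the rows in its list, and refill it. In total we use at most $3\cdot4^H<12b$ rows, and mark $4^H\ge b$ distinct ones. As $v$ never increases, its last value is a pivot for these marks.
\end{proof}

\subsection{From small pivots to large ones}

The procedure \textsc{Boost} (Figure~\ref{fig:boost}) is the core of the algorithm. It is given a procedure $\cP$ for small matrices and applies it to pieces of a large matrix. Ties in selections are broken arbitrarily.

\begin{figure}[tbh]
\textsc{Boost}$(B,\cP,K,\beta,\rho)$, where $B$ has $M$ rows and $\cP$ handles $g\times\beta K^9$ matrices:
\begin{algorithmic}[1]
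\State $W\gets$ the largest power of four with $4\rho gW\le M$
\State Split the columns, repeating some if needed, into $\rho W$ \emph{bundles} of size $\beta$
\State Give each bundle one \emph{token}, with key $+\infty$
\For{$t=1,\dots,4\rho$}
  \State Select the $W$ tokens with largest keys and place one on each vertex of $G(W,K)$
  \ForAll{vertices $y$ in parallel}
    \State Run $\cP$ on $g$ unused rows and the bundles of the tokens on the $K^9$ neighbours of $y$
    \State $w_y\gets$ the pivot returned
  \EndFor
  \State For each vertex $y$, lower the key of its token to $\min_{y'\in\Gamma(y)}w_{y'}$ if that is smaller \label{ln:lower}
  \State Of the selected tokens, replace the $W/K$ with largest keys by $K$ copies each \label{ln:copy}
\EndFor
\State For each bundle $F$, let $u(F)$ be the smallest key of its tokens
\State $v\gets$ the $z$-th largest of the values $u(F)$, where $z=\lceil W/K^\rho\rceil$
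\State Mark the rows marked by those calls of $\cP$ that returned a pivot $\ge v$
\State \Return $v$, with the columns of the bundles having $u(F)>v$ as exceptions
\end{algorithmic}
\caption{Finding a pivot with few exceptions. Neighbours are counted with multiplicity.\label{fig:boost}}
\end{figure}

\begin{lemma}\label{lem:boost}
Let $K\ge2$ be a power of two, and let $\beta,\rho,g$ be positive integers with $g\ge\max\{\rho,\beta K^9\}$. Suppose that $\cP$ finds an $\alpha$-pivot of any $g\times\beta K^9$ matrix with $O(\gamma g)$ work, where $\gamma\ge1$, in $r$ rounds and depth $T$. Let $B$ be an $M\times k$ matrix with
\[
M\ge16\rho gK\qquad\text{and}\qquad k\le\frac{\beta M}{16g}.
\]
Then \textsc{Boost} finds an $\frac{\alpha}{96}$-pivot of $B$ with fewer than $\beta M/(gK^\rho)$ exceptions. It takes $O(\gamma M)$ work, $4\rho r$ rounds, and $O(\rho(T+\log M))$ depth.
\end{lemma}

\begin{proof}
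By the choice of $W$ we have $W>M/(16\rho g)\ge K$. So $W/K$ is an integer, and the bundles have room for $\beta\rho W\ge k$ columns. The $4\rho W$ calls of $\cP$ use at most $M$ rows.

A finite key is the pivot of a call that included the token's bundle. Hence each column of a bundle $F$ has an entry $\le u(F)$, and the columns that are not exceptions have an entry $\le v$. At most $z-1<W/K^\rho$ bundles have $u(F)>v$, which gives the bound on the exceptions. Every marked row has an entry $\ge v$. It remains to count the marked rows.

Call a token \emph{good} as long as its key is at least the final value $v$, and a call of $\cP$ \emph{good} if its pivot is at least $v$. Let $p_t$ be the number of good calls in iteration $t$, and let $p=\sum_tp_t$. Let $S_t$ be the set of vertices whose token is good after Line~\ref{ln:lower} of iteration $t$. The calls at all neighbours of $S_t$ are good, so by Lemma~\ref{lem:exp},
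\begin{equation}\label{eq:p}
p_t\ge\tfrac12\min\{K|S_t|,W\}.
\end{equation}
Line~\ref{ln:copy} adds at most $(K-1)\min\{|S_t|,W/K\}\le2p_t$ good tokens. There are $\rho W$ tokens at the start, so at most $\rho W+2p$ tokens ever stop being good.

Fix $z$ bundles with $u(F)\ge v$ and call them \emph{champions}. Keys never increase and tokens are never removed without leaving copies, so the tokens of the champions are good at all times. We distinguish three types of iteration.

\begin{enumerate}
\item $|S_t|>W/K$. Then $p_t\ge W/2$ by~\eqref{eq:p}. There are at most $2p/W$ such iterations.
\item $|S_t|\le W/K$, and all $W$ tokens were good when selected. Then at least $W-W/K\ge W/2$ tokens stop being good. There are at most $2\rho+4p/W$ such iterations.
\item $|S_t|\le W/K$, and some token was not good when selected. Then there were fewer than $W$ good tokens, and all were selected. All those that stay good are copied, since $|S_t|\le W/K$. So the champions own fewer than $W$ tokens before the iteration, and $K$ times as many after it. They start with $z$ tokens and $zK^\rho\ge W$, so there are at most $\rho$ such iterations.
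\end{enumerate}

Adding up gives $4\rho\le3\rho+6p/W$, that is, $p\ge\rho W/6$. In particular there is a good call, so $v$ is finite and is an entry of $B$. Different calls use different rows, so at least $\alpha gp\ge\alpha g\rho W/6>\alpha M/96$ rows are marked.

We turn to the cost. Only the calls of $\cP$ query $B$, and they take $O(\gamma M)$ work and $4\rho r$ rounds in total. There are never more than $5\rho W$ tokens. We keep them in an array ordered by bundle. Apart from the calls, an iteration consists of two selections, prefix computations, and passes over the edges of the graph. This takes $O(\rho W+\beta K^9W)=O(gW)$ work and $O(\log M)$ depth. The steps outside the loop take $O(M)$ work and $O(\log M)$ depth. The stated bounds follow.
\end{proof}

The division into iterations that make progress and iterations that exhaust the good tokens is modelled on the analysis of parallel best-first search, see Karp and Zhang~\cite{KZ}. Expanders have long been used to replace sampling in parallel selection~\cite{AKSS}.

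\subsection{Putting the pieces together}

Fix $h$, let $N,K,x$ be as in Theorem~\ref{thm:pivot}, and let $\ell=\lceil x^{1/h}\rceil$. Constants may depend on $h$. We first mark a constant fraction of the rows.

\begin{proposition}\label{prop:const}
There are constants $\alpha>0$ and $\ell_0$ such that, if $\ell\ge\ell_0$, an $\alpha$-pivot of an $N\times N$ matrix can be found with $O(NK^{19})$ work, $O(x)$ rounds, and $O(\ell\log N)$ depth.
\end{proposition}

\begin{proof}
Set $\rho=10\ell$, and for $0\le i\le h$ set $K_i=K^{\ell^i}$ and $g_i=\rho K_i^{10}$. We will use that
\[
K_i^\rho=K_{i+1}^{10},\qquad K_h\ge N,\qquad \ell^h\le2^hx,\qquad \ell\le\log N.
\]
By the last inequality, taking $\ell_0$ large also makes $N$ large.

\subparagraph*{Procedures for small matrices.}
For $0\le i<h$ we build a procedure $\cP_i$ that finds a $96^{-i}$-pivot of a $g_i\times K_i^9$ matrix with $O(K^9g_i)$ work, $(4\rho)^i$ rounds, and $O(\ell^{i+1}\log K)$ depth. For $\cP_0$ we use brute force. For $\cP_{i+1}$ we use \textsc{Boost}$(\cdot,\cP_i,K_i,1,\rho)$ with $M=g_{i+1}$ and $k=K_{i+1}^9=K_i^{9\ell}$. For large $\ell$, the ratio $M/g_i=K_i^{10\ell-10}$ exceeds both $16\rho K_i$ and $16k$, so Lemma~\ref{lem:boost} applies. There are fewer than $M/(g_iK_i^\rho)=K_i^{-10}$ exceptions, hence none. The cost bounds follow from the lemma, since $\log g_{i+1}=O(\ell^{i+1}\log K)$.

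\subparagraph*{Down to $N/\rho$ exceptions.}
The procedures $\cP_i$ are useful only once there are far fewer columns than rows. To get there, let $\beta=\lceil\log(16\rho)\rceil$, and let $\cP$ be the procedure of Lemma~\ref{lem:seq} with $b=2^9\beta$ and $g=12b$. Repeat each row $16g/\beta=O(1)$ times, so that $M=16gN/\beta$, and run \textsc{Boost}$(\cdot,\cP,2,\beta,\beta)$. The conditions of Lemma~\ref{lem:boost} hold because $N\ge2\beta^2$. We get a $\frac1{12\cdot96}$-pivot with fewer than $16N/2^\beta\le N/\rho$ exceptions. As $\beta=O(\log\ell)$, this takes $O(N)$ work, $O(\beta^2)=O(\ell)$ rounds, and $O(\ell\log N)$ depth.

\subparagraph*{Removing the remaining exceptions.}
Now repeat each row of the original matrix $16K^{10}$ times, so that $M=16NK^{10}$. The number of exceptions is less than $N/\rho=M/(16g_0)$. For $i=0,\dots,h-1$ in turn, run \textsc{Boost}$(\cdot,\cP_i,K_i,1,\rho)$ on the columns that are currently exceptions, stopping if there are none.

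Suppose that step $i$ starts with fewer than $M/(16g_i)$ columns. The other condition of Lemma~\ref{lem:boost} reads $M\ge16\rho^2K_i^{11}$. It holds for large $\ell_0$, because $\rho\le10\log N$ and $\log K_i\le\ell^{h-1}\log K\le2^h(\log N)/\ell$. The number of exceptions after the step is less than
\[
\frac{M}{g_iK_i^\rho}=\frac{M}{K_i^{10}g_{i+1}}\le\frac{M}{16g_{i+1}},
\]
as required for the next step. After the last step it is less than $M/(16g_h)\le NK^{10}/K_h^{10}\le1$, so no exceptions remain. The largest of the at most $h+1$ pivots found is thus an $\alpha$-pivot without exceptions, for $\alpha=96^{-h}/12$.

Step $i$ takes $O(K^9M)=O(NK^{19})$ work and $(4\rho)^{i+1}=O(\ell^h)=O(x)$ rounds. Its depth is $O(\rho(\ell^h\log K+\log M))=O(\ell\log N)$.
\end{proof}

One more use of the expander raises the marked fraction from $\alpha$ to $1-\frac1{2K}$.

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
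Let $B$ be the given matrix. If $\ell<\ell_0$, then $N\le K^{\ell_0^h}$, and brute force meets the bounds for any $c\ge\ell_0^h$.

Otherwise, let $\hat K$ be the least power of two that is at least $2K/\alpha$. Identify the rows of $B$ with the vertices of $G(N,\hat K)$, and define an $N\times N$ matrix $B'$ by
\[
B'_{yj}=\min_{y'\in\Gamma(y)}B_{y'j}.
\]
Use Proposition~\ref{prop:const} to find an $\alpha$-pivot $v$ of $B'$, with marked rows $S$. Then $v$ is an entry of $B$, and every column of $B$ has an entry $\le v$. If $y\in S$, then $B'_{yj}\ge v$ for some $j$, so $B_{y'j}\ge v$ for all neighbours $y'$ of $y$. We may therefore mark the rows $\Gamma(S)$ of $B$. By Lemma~\ref{lem:exp}, at most $N/(\alpha\hat K)\le N/(2K)$ rows stay unmarked.

A query to $B'$ is answered by $O(K^9)$ simultaneous queries to $B$, with $O(\log K)$ depth. So the work is $O(NK^{28})$, the number of rounds is unchanged, and the depth grows by $O(x\log K)=O(\log N)$. Since $\ell\le2x^{1/h}$, the theorem holds with $c=\max\{28,\lceil\ell_0^h\rceil\}$.
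\end{proof}

\section{Randomization and further remarks}\label{sec:rand}

We now prove the upper bound of Theorem~\ref{thm:rand}. As in~\cite{rand}, a uniformly random index is drawn in constant time. The plan is to learn from a small sample a threshold $v$, together with a few columns in which most rows reach $v$ and a few rows in which most columns fall to $v$. The sample is processed by the multiplicative weights construction of sparse strategies~\cite{FS,LY}.

\begin{lemma}\label{lem:mw}
Let $B$ be an $s\times s$ matrix with $s\ge2$, and let $t=\lceil13\log s\rceil$. In $O(s^4t)$ time we can find an entry $v$, a list $J$ of $t$ columns, and a list $I$ of $t$ rows (repetitions allowed), such that every row is $\ge v$ in at least $t/3$ positions of $J$, and every column is $\le v$ in at least $t/3$ positions of $I$.
\end{lemma}
\begin{proof}
For a given $v$, try to build $J$ as follows. Give each row weight $1$. Then, $t$ times, append to $J$ a column whose entries $\ge v$ lie in rows holding at least half of the total weight, and halve the weights of these rows. The attempt fails if there is no such column. If it succeeds, the total weight ends at most $s(3/4)^t$. Each row has then been halved at least $t\log(4/3)-\log s\ge t/3$ times, as required.

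Try all entries, and let $v$ be the largest for which the attempt succeeds. (It succeeds for the smallest.) There is a distribution $q$ on the rows under which every column is $\le v$ with probability at least $1/2$. This is trivial if $v$ is the largest entry. Otherwise, take the normalized weights at the moment of failure for the next larger value.

Now build $I$ by the symmetric process, with weights on the columns. For any weights, a row drawn from $q$ is $\le v$ on at least half of the weight in expectation. So a suitable row always exists, and the process succeeds. There are $O(s^2)$ attempts, each taking $O(s^2t)$ operations on $O(\log s)$-bit numbers.
\end{proof}

The next step combines a sampling argument in the style of Clarkson~\cite{Clarkson} with batch sizes that grow like a tower, as in the work of Agarwal, Agarwal, Assadi, and Khanna~\cite{AAAK} on finding biased coins.

\begin{lemma}\label{lem:split}
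Let $\delta=n^{-1/10}$. Given nonempty sets $R$ and $C$ of rows and columns of $A$, we can find an entry $v$ and subsets $R'\subseteq R$, $C'\subseteq C$, such that each row in $R\setminus R'$ has an entry $\ge v$ and each column in $C\setminus C'$ has an entry $\le v$. This takes $O(\log^*n)$ rounds. With probability $1-e^{-\Omega(n^{1/10})}$, it takes $O(n)$ time and yields $|R'|\le\delta|R|$ and $|C'|\le\delta|C|$.
\end{lemma}
\begin{proof}
Draw $s=\lceil n^{1/5}\rceil$ rows from $R$ and $s$ columns from $C$, uniformly and independently. Query the resulting submatrix and apply Lemma~\ref{lem:mw} to get $v,I,J$, in $o(n)$ time. We describe how to find $R'$. The set $C'$ is found symmetrically, in the same rounds.

Call a row \emph{easy} for $(v,J)$ if it is $\ge v$ in at least $t/3$ positions of $J$. Consider any fixed pair $(v,J)$ for which more than $\delta|R|$ rows of $R$ are not easy. The probability that all sampled rows are easy for it is at most $e^{-\delta s}\le e^{-n^{1/10}}$. There are at most $n^{t+2}=e^{O(\log^2n)}$ pairs, and all sampled rows are easy for the pair we computed. By the union bound, with probability $1-e^{-\Omega(n^{1/10})}$ at most $\delta|R|$ rows are not easy for that pair. Condition on such a sample.

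Let $b_1=1$ and $b_{k+1}=2^{b_k}$. In round $k$, each row in which no entry $\ge v$ has been found yet is queried in $4b_k$ independent random positions of $J$. In the first round with $b_k\ge t$ we query all of $J$ instead, and stop. Let $R'$ be the set of rows in which no entry $\ge v$ was found. It contains no easy row, so $|R'|\le\delta|R|$.

Every row costs $O(t)$ queries at most, so the rows that are not easy cost $O(\delta nt)=o(n)$. An easy row takes part in round $k+1$ with probability at most $(2/3)^{4b_k}\le b_{k+1}^{-2}$. Its expected cost is thus at most $\sum_k4/b_k=O(1)$. The costs of different rows are independent, so by Hoeffding's inequality their sum is $O(n)$ with probability $1-e^{-\Omega(n/t^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}, upper bound]
Suppose that the strict saddlepoint $\sigma$ lies in $R\times C$, and apply Lemma~\ref{lem:split}. If $\sigma<v$, then its row is in $R'$. If $\sigma>v$, then its column is in $C'$. Otherwise $\sigma$ is the entry $v$. So we record $v$ as a candidate and recurse on $R'\times C$ and $R\times C'$, skipping empty sets.

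We start with the whole matrix and stop after ten levels, for $O(1)$ applications of the lemma. With the stated probability, all of them meet their bounds, and each final submatrix has at most $\delta^{10}n^2=n$ entries. We query these submatrices in full and record the largest column minimum of each as a candidate. A last round tests all $O(1)$ candidates. If the running time ever exceeds a suitable constant times $n$, we switch to the algorithm of Theorem~\ref{thm:main}. Thus the answer is always correct and the time is always $O(n)$.
\end{proof}

\subparagraph*{Rectangular matrices.}
Both algorithms work with lists or sets of indices and never need the input to be square. For an $m\times n$ matrix, the bounds of Theorems~\ref{thm:main} and~\ref{thm:rand} hold with $\max\{m,n\}$ in place of $n$.

\subparagraph*{The value of a non-strict saddlepoint.}
An entry $p$ is a \emph{pseudo-saddlepoint}~\cite{logstar} if every row has an entry $\ge p$ and every column has an entry $\le p$. If the matrix has a saddlepoint, strict or not, then its value is $p$. Consider a step of Figure~\ref{fig:main} with pivots $v,v'$, and let $p$ be a pseudo-saddlepoint of the matrix after the step. Then $\min\{v,\max\{v',p\}\}$ is one of the matrix before the step. Indeed, a discarded row has an entry $\ge v$, and a kept row has an entry $\ge\max\{v',p\}$. Every column has an entry $\le v$, and also one that is $\le v'$ (if discarded) or $\le p$ (if kept). Working backwards from the last entry, we obtain a pseudo-saddlepoint of $A$. Hence the value of any game with a pure equilibrium can be computed within the bounds of Theorem~\ref{thm:main}.

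\subparagraph*{Depth.}
Each of the $h$ levels in Proposition~\ref{prop:const} loses a constant factor, so $h$ must be fixed. We do not know whether linear work and depth $O(\log n)$ can be achieved together deterministically.

\section{Lower bounds on the number of rounds}\label{sec:lb}

Both bounds count only queries. They hold even if the algorithm sees the values it queries and has unlimited time between rounds. We may assume that no entry is queried twice. The first proof is an adversary argument in the spirit of Valiant~\cite{Valiant}.

\begin{proof}[Proof of Theorem~\ref{thm:detlb}]
Suppose that the algorithm uses $r$ rounds, with $(2\lambda)^r\le n/2$. The adversary answers with distinct nonzero reals. It keeps sets $R$ and $C$ of \emph{live} rows and columns, initially all of them. Queried entries in live rows are negative, and queried entries in live columns are positive. In particular, nothing in $R\times C$ has been queried.

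In a round with $Q$ queries, the adversary keeps in $R$ only the $\lfloor|R|/(2\lambda)\rfloor$ live rows that receive the fewest queries. These rows receive at most $Q/(2\lambda)$ queries in total, and the columns of those queries are removed from $C$. Queries in live rows are then answered with negative numbers, and all others with positive numbers. This maintains the invariant.

At the end, $|R|\ge\lfloor n/(2\lambda)^r\rfloor\ge2$ and $|C|\ge n-\lambda n/(2\lambda)\ge2$. Choose two live rows and two live columns. Outside their $2\times2$ intersection, complete the two rows with negative numbers, the two columns with positive numbers, and the rest arbitrarily. Fill the intersection according to one of the sign patterns
\[
\begin{pmatrix}0&-\\+&+\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}+&-\\-&+\end{pmatrix},
\]
keeping all entries distinct. In the first case the $0$ is a strict saddlepoint. In the second, every row has a positive entry and every column a negative one, so there is no saddlepoint. The algorithm cannot tell the two matrices apart.
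\end{proof}

For randomized algorithms we hide a row and a column in random noise. The same $\log^*n$ threshold is known for finding a biased coin~\cite{AAAK}. Bounds on queries and rounds that hold only with high probability are covered as well, since the algorithm can be aborted when it exceeds them.

\begin{proof}[Proof of Theorem~\ref{thm:rand}, lower bound]
Let the algorithm make at most $\lambda n$ queries in $r$ rounds, for a constant integer $\lambda\ge1$. Let $B$ have independent uniform entries from $\{-1,1\}$, and let $(i,j)$ be an independent uniform position, the \emph{centre}. Row $i$ and column $j$ form the \emph{cross}. Obtain $A^+$ from $B$ by setting row $i$ to $-1$, column $j$ to $1$, and the centre to $0$. Obtain $A^-$ from $A^+$ by changing the centre to $-1$.

The centre of $A^+$ is a strict saddlepoint. In $A^-$, a strict row maximum can only be a $1$ in column $j$, and this is not a column minimum. So $A^-$ has no strict saddlepoint. The two inputs differ only in the centre, and the error probability on each is at most $1/3$. Hence, on $A^+$, the algorithm queries the centre with probability at least $1/3$. Fix its random choices so that this still holds.

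Define $D_0=0$ and $D_t=\lambda2^{D_{t-1}+t+4}$, and suppose that $D_r\le n$. Say that a run \emph{escapes} in round $t$ if $t$ is the first round by the end of which it has queried the centre or more than $D_t$ entries of the cross. This event is determined by $(i,j)$ and the transcript of the first $t-1$ rounds.

The run on $B$ is independent of $(i,j)$. It queries the centre with probability at most $\lambda/n$, and at most $2\lambda$ entries of the cross in expectation. By Markov's inequality, it escapes in round $t$ with probability at most $\lambda/n+2\lambda/D_t\le3\lambda/D_t$.

Now fix $(i,j)$ and a transcript of $t-1$ rounds that leads to an escape in round $t$. It avoids the centre and contains at most $D_{t-1}$ entries of the cross. So it is at most $2^{D_{t-1}}$ times as likely on $A^+$ as on $B$. Summing over transcripts and averaging over $(i,j)$, the run on $A^+$ escapes in round $t$ with probability at most
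\[
2^{D_{t-1}}\cdot\frac{3\lambda}{D_t}=3\cdot2^{-t-4}.
\]
It therefore queries the centre with probability less than $3/16$, a contradiction. Thus $D_r>n$.

Finally, let $a=\log\lambda+5$. Since $t\le D_{t-1}+1$, we have $D_t\le2^{2D_{t-1}+a}$. Hence $y_t=2D_t+a+2$ satisfies $y_t\le2^{y_{t-1}}$, and $\log^*n\le\log^*y_r\le r+\log^*(a+2)=r+O(1)$.
\end{proof}

\end{document}
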